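# The smoothness of the law of the creeping time of a Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin and Maller identified the probability $p(t,u)$ that a Lévy process creeps over level $u$ by time $t$ with a derivative of the ladder renewal function, and proved it continuous unless the process is compound Poisson with drift. We show that $p(t,\cdot)$ always has bounded variation, and decide when it is absolutely continuous. We then find its exact number of derivatives: for every creeping process if the time horizon is smoothed, and under the Hartman–Wintner condition if it is fixed. That condition also gives the creeping time a $C^\infty$ density. The converse, in a form uniform in the level, holds for processes of bounded variation and for those without positive jumps. A counterexample shows that it fails in general.

## 1 Introduction

Let $X=\{X_t:t\ge0\}$ be a real Lévy process started at $0$, with Gaussian coefficient $\sigma^2$, Lévy measure $\Pi_X$ and exponent $\Psi$, so that $Ee^{i\xi X_t}=e^{-t\Psi(\xi)}$. Put $\tau_u=\inf\{t\ge0:X_t>u\}$ and
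$$p(t,u)=P(\tau_u\le t,\ X_{\tau_u}=u),\qquad t\ge0,\ u>0 .$$
The process *creeps* if $p$ is not identically zero. We assume this throughout.

Let $V$ be the renewal function of the ascending ladder process $(L^{-1},H)$, and $\mathrm d_H>0$ the drift of $H$. Griffin and Maller (2011, Theorem 3.1) proved that $p(t,\cdot)$ is left continuous and is the left derivative of $\mathrm d_HV(t,\cdot)$. They also proved that $p$ is continuous in each variable unless $X$ is compound Poisson with positive drift. Outside that case, then, $V(t,\cdot)$ is $C^1$.

We determine what happens beyond this first derivative. Smoothness in $u$ is governed by the positive tail of $\Pi_X$. Smoothness in $t$ is tied to the condition of Hartman and Wintner (1942),
$$\lim_{|\xi|\to\infty}\frac{\operatorname{Re}\Psi(\xi)}{\log|\xi|}=\infty. \tag{HW}$$
This holds iff every $X_t$, $t>0$, has a smooth density with integrable derivatives (Knopova and Schilling (2013)).

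The results are stated in Section 3. Section 4 collects facts about bivariate subordinators and convolution, and Section 5 contains the proofs, except for the counterexample, which is in the appendix.

We write $\tilde f(\xi)=\int e^{i\xi x}f(x)\,dx$, $[f]_+=f\mathbf 1_{(0,\infty)}$, and $\exp^*$ for the convolution exponential. The value of the constant $c$ may change.

## 2 Fluctuation Setup

Uncited facts are from Bertoin (1996), Chapters I, III and VI. Let $\kappa$ and $\Pi$ be the Laplace exponent and Lévy measure of $(L^{-1},H)$, and let hats refer to $-X$. Normalise the local times so that $\mathrm d_H=1$ and $\kappa(a,0)\hat\kappa(a,0)=a$. Set $p(t,u)=0$ if $t<0$ or $u\le0$. From Griffin and Maller (2011, Sections 3 and 4) we take
$$V(t,u)=\int_0^up(t,v)\,dv,\qquad p(t,0+)=1\quad(t>0), \tag{2.1}$$
$$J(t,u):=P(\tau_u\le t,X_{\tau_u}>u)=\int\Pi(ds,dy)\int_0^yp(t-s,u-x)\,dx. \tag{2.2}$$

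For $\operatorname{Re}\alpha>0$ let $p_\alpha(u)=\int e^{-\alpha t}p(dt,u)$. This function is left continuous, is bounded by $1$, and has Laplace transform $1/\kappa(\alpha,\cdot)$. In particular $p_1$ is the potential density of a killed subordinator with unit drift, so it is continuous on $(0,\infty)$.

Let $\overline X$ and $\underline X$ be the running supremum and infimum, and $\mathbf e$ an independent exponential time of mean 1. The Wiener–Hopf factorisation reads
$$\alpha+\Psi(\xi)=\kappa(\alpha,-i\xi)\,\hat\kappa(\alpha,i\xi). \tag{2.3}$$
Here $\overline X_{\mathbf e}$ has density $\kappa(1,0)p_1$, and $Ee^{\beta\underline X_{\mathbf e}}=\hat\kappa(1,0)/\hat\kappa(1,\beta)$. So $X$ has resolvent densities $r_\zeta$, with $\tilde r_\zeta=1/(\zeta+\Psi)$ for $\operatorname{Re}\zeta>0$, and
$$r_1(x)=\kappa(1,0)\,E\,p_1(x-\underline X_{\mathbf e}). \tag{2.4}$$

Fristedt's formula states that $\log\kappa(\alpha,\beta)$ is, up to an additive constant, $\iint_{x\ge0}(e^{-t}-e^{-\alpha t-\beta x})t^{-1}P(X_t\in dx)\,dt$. Hence
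$$p_\alpha=p_{\alpha'}*\exp^*\Big[\int_\alpha^{\alpha'}r_\zeta\,d\zeta\Big]_+ . \tag{2.5}$$
Both sides are left continuous, so this holds at every $u$.

Put $\overline\Pi(x)=\Pi_X((x,\infty))$ for $x>0$. By Doney and Kyprianou (2006, Corollary 6),
$$K(x):=E\,\overline\Pi(x-\underline X_{\mathbf e})=\hat\kappa(1,0)\int e^{-s}\,\Pi(ds,(x,\infty)). \tag{2.6}$$

If $X$ has unbounded variation, $0$ is regular for both half-lines. If $X$ has bounded variation, its drift $d$ is positive, $0$ is irregular for $(-\infty,0)$, and $\hat\kappa$ is the Laplace transform of a finite signed measure on $[0,\infty)^2$.

Let $\mathcal C^n$ be the class of $f\in C^n(0,\infty)$ for which $|f|_{n,\varepsilon}=\sum_{k\le n}\sup_{x\ge\varepsilon}|f^{(k)}(x)|$ is finite for every $\varepsilon>0$. Nothing is required at $0$. For locally absolutely continuous $f\in\mathcal C^0$ and a constant $a$, induction gives
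$$f\in\mathcal C^{n+1}\iff f'+af\in\mathcal C^n. \tag{2.7}$$

## 3 Smoothness of the Creeping Probability

The first result makes no assumption beyond creeping.

**Theorem 3.1 (Second Derivative).** *Let $0<t<\infty$.*

(i) *$p(t,\cdot)$ has bounded variation on $(0,\infty)$, so $V(t,\cdot)$ is a difference of convex functions. On $(0,\infty)$ the measures $-d_up(t,u)$ and $P(X_t=\overline X_t\in du)$ have the same singular part.*

(ii) *$p(t,\cdot)$ is absolutely continuous on $(0,\infty)$ iff $X$ has unbounded variation or the law of $X_t$ is absolutely continuous on $(0,\infty)$.*

**Remark 3.1.** (i) The continuity of $p(t,\cdot)$ proved by Griffin and Maller follows, since $X_t$ has atoms only if $X$ is compound Poisson with drift. Absolute continuity cannot be replaced by any modulus of continuity, even for unbounded variation; see Example 5.1.

(ii) Chaumont (2013, Theorem 1) determined the null sets of the law of $\overline X_t$. The new point here is that $J(t,\cdot)$ is always absolutely continuous, which reduces the problem to the supremum. We give a short proof of the part of his result that we need.

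**Theorem 3.2 (Smoothness in the Level).** *Let $n\ge0$, and let $K$ be given by (2.6).*

(i) *If $\varphi\in C_c^\infty(\mathbb R)$ and $\varphi(0)\ne0$, then $u\mapsto\int\varphi(t)\,p(dt,u)$ is in $\mathcal C^{n+1}$ iff $K\in\mathcal C^n$.*

(ii) *If (HW) holds, then for each fixed $t\in(0,\infty)$,*
$$p(t,\cdot)\in\mathcal C^{n+1}\iff K\in\mathcal C^n .$$

The criterion can often be read directly from $\Pi_X$.

**Corollary 3.1.** *Let $0<t<\infty$ and $n\ge0$.*

(i) *If $\sigma^2>0$, then $p(t,\cdot)\in\mathcal C^{n+2}$ iff $\overline\Pi\in\mathcal C^n$.*

(ii) *If $X$ has bounded variation and (HW) holds, then $p(t,\cdot)\in\mathcal C^{n+1}$ iff $\overline\Pi\in\mathcal C^n$.*

(iii) *If $X$ has unbounded variation and (HW) holds, then $p(t,\cdot)\in\mathcal C^1$, and*
$$p(t,\cdot)\in\mathcal C^{n+2}\ \Longrightarrow\ \overline\Pi\in\mathcal C^n\ \Longrightarrow\ p(t,\cdot)\in\mathcal C^{n+1}.$$

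So under (HW), $p(t,\cdot)$ lies in every $\mathcal C^n$ iff $\overline\Pi$ does, however irregular the negative jumps are.

**Remark 3.2.** For $t=\infty$ the question concerns the potential density of a subordinator with drift. Its differentiability, and that of the related scale functions, was studied by Chan, Kyprianou and Savov (2011), Döring and Savov (2011), and Behme, Oechsler and Schilling (2021). A finite horizon brings in a second source of singularities, the marginal laws of $X$. In Example 5.1, $K=0$ and yet $p(1,\cdot)$ is nowhere $C^1$. So (HW) cannot simply be dropped from Theorem 3.2(ii).

For the time variable, consider two properties, in which $0<\delta<T<\infty$ are arbitrary.

- **(S)** $p(dt,u)$ has a density $q(t,u)$ on $t>0$ which is $C^\infty$ in $t$, and each $\partial_t^kq$ is bounded on $[\delta,T]\times(0,\infty)$.
- **(H)** For some $\gamma>0$, $p(dt,u)$ has a density which is $\gamma$-Hölder on every $[\delta,T]$, uniformly in $u>0$.

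**Theorem 3.3 (Smoothness in Time).**

(i) *(HW) implies (S).*

(ii) *If $X$ has bounded variation or has no positive jumps, then (HW), (S) and (H) are equivalent.*

(iii) *There is a creeping process which satisfies (S) although $\liminf_{\xi\to\infty}\operatorname{Re}\Psi(\xi)/\log\xi=0$.*

**Remark 3.3.** (i) Chaumont (2013, Theorem 3) characterised absolute continuity of $V(dt,du)$. Chaumont and Pellas (2023), who extend the creeping formula to nonincreasing curves, obtain a continuous density for $V$ from bounded transition densities. If there are no positive jumps, $\overline X$ is an inverse subordinator; for the regularity of these see Ascione, Savov and Toaldo (2023). Our use of logarithmic contours is borrowed from the theory of differentiable semigroups (Pazy (1968)).

(ii) If $\sigma^2>0$, then (HW) and (S) both hold. For pure jump processes of unbounded variation with two-sided jumps, part (iii) disproves the natural converse of (i). We do not have a necessary and sufficient condition for (S) in that class.

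## 4 Bivariate Subordinators

Lemmas 4.1 and 4.4 use only that $(L^{-1},H)$ is a possibly killed bivariate subordinator with $\mathrm d_H=1$. The two lemmas between them concern convolution.

**Lemma 4.1.** *For $t<\infty$, $\operatorname{Var}p(t,\cdot)\le c(1+V(t,\infty))$ with $c$ independent of $t$, and $J(t,\cdot)$ is absolutely continuous.*

**Proof of Lemma 4.1:** Choose $\varepsilon$ with $\int y\mathbf 1_{y\le\varepsilon}\,\Pi(ds,dy)\le\frac12$. Write (2.2) as $J=T_1p+T_2p$, the two terms coming from $y\le\varepsilon$ and $y>\varepsilon$. Let $F=p+J$, so that $F(t,u)=P(\tau_u\le t)$ for $u>0$. Put $N_t(f)=\sup_{s\le t}\operatorname{Var}f(s,\cdot)$.

The operator $T_1$ has norm at most $\frac12$, both for the supremum norm and for $N_t$. Also $N_t(F)\le2$. The inner integral in (2.2) equals $V(t-s,u)-V(t-s,u-y)$, so $N_t(T_2p)\le2\Pi(y>\varepsilon)V(t,\infty)$. The bound now follows from
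$$p=\sum_{k\ge0}(-T_1)^k(F-T_2p).$$

The inner integral is also the primitive in $u$ of $p(t-s,u)-p(t-s,u-y)$. The $L^1$ norm of this difference is at most $\min\{yN_t(p),2V(t,\infty)\}$, which is $\Pi$-integrable. By Fubini's theorem $J(t,\cdot)$ is absolutely continuous. ∎

Let $\mathcal A^n$ consist of those $f\in L^1(\mathbb R)$ whose distributional derivative $Df$ is a finite measure and whose restriction to $(0,\infty)$ is in $\mathcal C^n$. It is a Fréchet space under the norms $\|f\|_1+\|Df\|+|f|_{n,\varepsilon}$. Note that $\|f\|_\infty\le\|Df\|$, and that $f\mapsto[f]_+$ is continuous on $\mathcal A^n$.

**Lemma 4.2.** (i) *$L^1(\mathbb R)\cap\mathcal C^n$ is closed under convolution, and convolution is continuous from $\mathcal A^n\times\mathcal A^n$ to $\mathcal A^{n+1}$.*

(ii) *For $f_1,\dots,f_{n+2}\in\mathcal A^0$ and a finite measure $\mu$, the product $f_1*\dots*f_{n+2}*\mu$ is in $\mathcal A^n$ and depends continuously on its factors.*

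**Proof of Lemma 4.2:** (i) Take a smooth $\chi$ equal to $0$ on $(-\infty,\varepsilon/4]$ and to $1$ on $[\varepsilon/3,\infty)$. On $(2\varepsilon/3,\infty)$,
$$f*g=(\chi f)*g+((1-\chi)f)*(\chi g).$$
Put $n$ derivatives on $\chi f$ and on $\chi g$. For $f,g\in\mathcal A^n$, put one more on the other factor.

(ii) Put at most one derivative on each of $f_1,\dots,f_{n+1}$, and use the boundedness of $f_{n+2}$. All derivatives of order at most $n+1$ are then bounded on $\mathbb R$. ∎

The next proof uses multiplication by $x$, a familiar device in renewal theory.

**Lemma 4.3.** *Let $m,\rho\in L^1(\mathbb R)$ vanish on $(-\infty,0)$ and satisfy $(\delta_0+m)*(\delta_0+\rho)=\delta_0$. If $xm(x)$ has locally bounded variation on $\mathbb R$, then $m\in\mathcal C^n$ iff $\rho\in\mathcal C^n$.*

**Proof of Lemma 4.3:** Multiplication by $x$ is a derivation for convolution, so
$$x\rho=-xm-(xm)*s,\qquad s=2\rho+\rho*\rho .$$
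Thus $x\rho$ also has locally bounded variation. By symmetry it suffices to assume $m\in\mathcal C^n$ and prove $\rho\in\mathcal C^k$ by induction on $k\le n$.

Split $xm=a+b$ by a smooth cutoff. Here $a$ has bounded variation and is supported in $[0,\varepsilon]$, while $b\in C^n(\mathbb R)$ is supported in $(0,\infty)$ and has derivatives $O(1+x)$. Then $b*s$ is $C^n$ with derivatives $O(1+x)$, and $a*s$ is bounded and continuous.

If $k\ge1$ and $\rho\in\mathcal C^{k-1}$, then $s\in\mathcal C^{k-1}$ by Lemma 4.2. So $(a*s)^{(k)}=Da*s^{(k-1)}$ is bounded and continuous on $[2\varepsilon,\infty)$. For $k=0$ as well as in the inductive step, $x\rho$ is therefore $C^k$ on $(2\varepsilon,\infty)$ with derivatives $O(x)$. Divide by $x$. ∎

**Lemma 4.4.** *We have $p_1\in\mathcal A^0$, and $p_1\in\mathcal C^{n+1}$ iff $K\in\mathcal C^n$. Both $\kappa(1,\beta)/(1+\beta)$ and its reciprocal are Laplace transforms of finite signed measures on $[0,\infty)$. The first of these has this property whatever the drift.*

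**Proof of Lemma 4.4:** We have $p_1=\int_0^\infty e^{-t}p(t,\cdot)\,dt$ and $V(t,\infty)\le e^{t/2}/\kappa(\frac12,0)$. So Lemma 4.1 gives $p_1\in\mathcal A^0$.

Put $k(x)=\int e^{-s}\Pi(ds,(x,\infty))$, a multiple of $K$, and $w(x)=e^{-x}\mathbf 1_{x>0}$. Then $\kappa(1,\beta)/(1+\beta)$ is the Laplace transform of $\delta_0+m$, where
$$m=(\kappa(1,0)-1)w+k-w*k,\qquad k-w*k=\int e^{-s}[w-w(\cdot-y)]\,\Pi(ds,dy).$$
Since $\|w-w(\cdot-y)\|_1\le2\min(1,y)$, we have $m\in L^1$. Changing the drift only changes the coefficients of $\delta_0$ and $w$.

The Neumann series gives $\delta_0+m$ an inverse $\delta_0+\rho$ with $\rho\in L^1_{\rm loc}$. By Laplace transforms $\delta_0+\rho=p_1+Dp_1$. Hence $\rho\in L^1$, and $\rho=p_1+p_1'$ on $(0,\infty)$.

The function $xm$ has locally bounded variation, since $\int_0^1x\,|dk(x)|<\infty$. Finally $k-w*k=(w*k)'$ and $k=w*k+(w*k)'$. Using (2.7) and Lemma 4.3,
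$$k\in\mathcal C^n\iff m\in\mathcal C^n\iff\rho\in\mathcal C^n\iff p_1\in\mathcal C^{n+1}.\qquad∎$$

## 5 Proofs for Section 3

**Proof of Theorem 3.1:** (i) By Lemma 4.1, $p(t,\cdot)$ has bounded variation and $-d_up(t,u)$ has the same singular part as the law of $\overline X_t$. Let $N\subset(0,\infty)$ be Lebesgue null. On $\{X_t<\overline X_t\}$ the supremum stays constant for a while after $t$. So $P(X_t<\overline X_t\in N)>0$ would imply $P(\overline X_{\mathbf e}\in N)>0$, which is impossible.

(ii) By duality $P(X_s=\overline X_s)=P(\underline X_s=0)$. For unbounded variation this is zero when $s>0$, and we are done.

For bounded variation it tends to $1$ as $s\downarrow0$. Thus $\{s:X_s=\overline X_s\}$ a.s. has positive measure in every right neighbourhood of $0$. By the strong Markov property the same holds at $\tau_a$, for all rational $a>0$ with $\tau_a<\infty$.

It suffices to show, for Borel $N\subset(0,\infty)$, that $P(X_t\in N)>0$ implies $P(X_t=\overline X_t\in N)>0$. Shifting the increments on $[0,t]$ cyclically by $s$ preserves the law of the path and the value $X_t$. The shifted path ends at its maximum whenever
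$$X_s=\overline X_s\ge\overline X_t-X_t .$$
On $\{X_t>0\}$ choose a rational $a\in(\overline X_t-X_t,\overline X_t)$. Then $\tau_a<t$ a.s., so the display holds for a set of $s\in(\tau_a,t)$ of positive measure. Now apply Fubini's theorem. ∎

Let $\Omega_0$ be the line $\operatorname{Re}\alpha=1$. For $C>0$ and a large number $\theta_C$, put
$$\Omega_C=\Omega_0\cup\{a+i\theta:\ |\theta|\ge\theta_C,\ -C\log|\theta|\le a\le1\}.$$

**Lemma 5.1.** *Assume (HW). If $\theta_C$ is large, $\zeta\mapsto r_\zeta\in L^1$ continues analytically to a neighbourhood of $\Omega_C$, and $\|r_\zeta\|_1\to0$ as $|\zeta|\to\infty$ in $\Omega_C$.*

**Proof of Lemma 5.1:** Since $|\Psi(\xi)|\le c(1+\xi^2)$, either $|\Psi(\xi)|\le|\theta|/2$ or $|\xi|\ge c|\theta|^{1/2}$. So (HW) gives
$$\inf_\xi|1+i\theta+\Psi(\xi)|\big/\log|\theta|\to\infty\qquad(|\theta|\to\infty). \tag{5.1}$$
Because $X$ has transition densities, $r_{1+i\theta}\to0$ a.e. by the Riemann–Lebesgue lemma. Also $|r_{1+i\theta}|\le r_1\in L^1\cap L^\infty$. Hence $\|(1+i\theta+\Psi)^{-1}\|_2\to0$.

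Write $\Psi=\Psi_0+\tilde\nu$, where the finite signed measure $\nu$ accounts for the jumps of size exceeding $1$. By Cauchy–Schwarz, $|\Psi_0'|\le c(1+\operatorname{Re}\Psi)^{1/2}$. Let $\zeta=a+i\theta\in\Omega_C$ with $|\theta|$ large, and put $f=1/(\zeta+\Psi_0)$. Then (5.1) gives
$$|f|\le2|1+i\theta+\Psi|^{-1},\qquad|f'|=|\Psi_0'||f|^2\le c|f| . \tag{5.2}$$
So $f\to0$ in the Sobolev space $H^1$, and $f$ is the Fourier transform of a function of $L^1$ norm $o(1)$. By the Neumann series the same is true of $1/(\zeta+\Psi)=f/(1+f\tilde\nu)$. Analyticity follows from the resolvent equation. ∎

A family in $\mathcal A^n$ indexed by $\alpha\in\Omega_C$ has *order* $k$ if each of its norms is $O(|\alpha|^k)$.

**Lemma 5.2.** *Suppose $p_1\in\mathcal C^n$. Then $\alpha\mapsto p_\alpha-p_1$ is analytic with values in $\mathcal A^{n+1}$, and has order $(n+3)^2$ on $\Omega_0$. Under (HW) it continues analytically to every $\Omega_C$, with the same order.*

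**Proof of Lemma 5.2:** By (2.4), $r_1\in\mathcal A^n$. We may assume $\|r_\zeta\|_1\le1$ on $\Omega_C$. Iterating the resolvent equation,
$$r_\zeta=\sum_{k=0}^{n+1}(1-\zeta)^kr_1^{*(k+1)}+(1-\zeta)^{n+2}\,r_1^{*(n+2)}*r_\zeta .$$
By Lemma 4.2, $r_\zeta$ is analytic in $\mathcal A^n$ and has order $n+2$. So $g_\alpha=[\int_\alpha^1r_\zeta\,d\zeta]_+$ has order $n+3$.

Its $L^1$ norm is much smaller. For $|\theta|\ge1$,
$$\|g_{1+i\theta}\|_1\le\int_0^\infty|e^{-i\theta t}-1|\,e^{-t}t^{-1}dt\le2+2\log|\theta| .$$
By Lemma 5.1, the horizontal segment from $1+i\theta$ to $\alpha$ adds only $o(\log|\theta|)$. Thus $e^{\|g_\alpha\|_1}=O(|\alpha|^3)$. Now write
$$\exp^*g_\alpha-\delta_0=\sum_{k=1}^{n+1}\frac{g_\alpha^{*k}}{k!}+g_\alpha^{*(n+2)}*\sum_{k\ge0}\frac{g_\alpha^{*k}}{(k+n+2)!}.$$
The last series is a measure of norm $O(|\alpha|^3)$. So the left side is analytic in $\mathcal A^n$, of order $(n+2)(n+3)+3\le(n+3)^2$. Convolving with $p_1$ gains one derivative by Lemma 4.2(i), and yields $p_\alpha-p_1$ by (2.5). ∎

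**Proof of Theorems 3.2 and 3.3(i):** For $\varphi\in C_c^\infty(\mathbb R)$ put $\varphi^\circ(\alpha)=\int e^{\alpha t}\varphi(t)\,dt$. Fourier inversion gives
$$\int\varphi(t)\,p(dt,\cdot)-\varphi(0)p_1=\frac1{2\pi i}\int_{\Omega_0}\varphi^\circ(\alpha)(p_\alpha-p_1)\,d\alpha . \tag{5.3}$$
By Lemma 5.2, the right side is in $\mathcal C^{k+1}$ whenever $p_1\in\mathcal C^k$. Suppose $\varphi(0)\ne0$. Starting from $p_1\in\mathcal C^0$, induction shows that $\int\varphi(t)\,p(dt,\cdot)\in\mathcal C^{n+1}$ iff $p_1\in\mathcal C^{n+1}$. Lemma 4.4 now gives Theorem 3.2(i).

Assume (HW) and $p_1\in\mathcal C^k$. If $\varphi$ is supported in $(\delta,\infty)$, then $\varphi^\circ$ decreases rapidly on $\operatorname{Re}\alpha\le1$. We may therefore move the contour in (5.3) to the left boundary $\Gamma_C$ of $\Omega_C$. On its unbounded branches $|e^{\alpha t}|\le|\operatorname{Im}\alpha|^{-C\delta}$ for $t\ge\delta$. So for large $C$, $p(dt,\cdot)$ has on $t>\delta$ the density
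$$q(t,\cdot)=\frac1{2\pi i}\int_{\Gamma_C}e^{\alpha t}(p_\alpha-p_1)\,d\alpha . \tag{5.4}$$
The order in Lemma 5.2 does not depend on $C$. Hence $t\mapsto q(t,\cdot)$ is $C^\infty$ from $(0,\infty)$ to $\mathcal A^{k+1}$. The case $k=0$ gives (S).

Finally, take $\varphi=1$ on $[0,t/2]$ and $\varphi=0$ on $[t,\infty)$. Then
$$p(t,\cdot)=\int\varphi(s)\,p(ds,\cdot)+\int_{t/2}^t(1-\varphi(s))\,q(s,\cdot)\,ds .$$
So $p(t,\cdot)-p_1\in\mathcal C^{k+1}$ whenever $p_1\in\mathcal C^k$. The same induction proves Theorem 3.2(ii). ∎

**Proof of Corollary 3.1:** Convolution with a finite measure on $(-\infty,0]$ preserves $\mathcal C^n$, and $K=\mu*\overline\Pi$, where $\mu$ is the law of $\underline X_{\mathbf e}$. Thus $\overline\Pi\in\mathcal C^n$ implies $K\in\mathcal C^n$. For bounded variation $\mu$ has a convolution inverse on $(-\infty,0]$, with transform $\hat\kappa(1,\cdot)/\hat\kappa(1,0)$. This gives (ii).

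For unbounded variation $\mu$ is diffuse, so $K\in\mathcal C^0$. Put $Y(x)=\int_0^\infty e^{-y}\overline\Pi(x+y)\,dy$. By (2.7), $Y\in\mathcal C^{n+1}$ iff $\overline\Pi\in\mathcal C^n$. Also $Y=\nu*K$, where $\nu$ has transform proportional to $\hat\kappa(1,\beta)/(1+\beta)$ and is finite by Lemma 4.4. This gives (iii).

If $\sigma^2>0$, then (HW) holds and $-X$ creeps. So $\nu$ is invertible by Lemma 4.4, and (i) follows. ∎

**Proof of Theorem 3.3(ii):** Suppose that (H) holds, and that $\operatorname{Re}\Psi(\xi)\le R:=C\log\xi$ along a sequence $\xi\to\infty$. We derive a contradiction in each case. Recall that a compactly supported $\gamma$-Hölder function has Fourier transform $O(|\theta|^{-\gamma})$.

*Bounded variation.* Choose $b>0$ with $\int\min(2/b,2|y|/d)\,\Pi_X(dy)\le\frac12$, and $\delta>0$ with $2C\delta<\gamma$. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. With $\alpha=-\Psi(\xi)-b$, put
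$$g(u)=\int\chi(s)e^{-\alpha s}p(ds,u),\qquad h(u)=\int\chi'(s)e^{-\alpha s}p(ds,u).$$
These functions are bounded and integrable, and $g(0+)=1$ by (2.1). Since $|\operatorname{Im}\alpha|\sim d\xi$, (H) gives $\|h\|_\infty\le cR\,\xi^{2C\delta-\gamma}\to0$.

Write (2.3) as $(\zeta+\Psi(\eta))/\kappa(\zeta,-i\eta)=\hat\kappa(\zeta,i\eta)$. Integrate over $\zeta\in\Omega_0$ against $\varphi^\circ(\zeta)$, where $\varphi(s)=\chi(s)e^{-\alpha s}$. This gives
$$(\alpha+\Psi)\tilde g=\tilde h+\tilde\lambda,$$
where $\lambda$ is a finite measure on $(-\infty,0]$. Moreover
$$\alpha+\Psi(\xi+\eta)=-(b+id\eta)+\int(1-e^{i\eta y})e^{i\xi y}\,\Pi_X(dy).$$
Now $1/(b+id\eta)$ is the transform of $v(x)=d^{-1}e^{bx/d}\mathbf 1_{x<0}$. By the choice of $b$, the function $m=\int[v-v(\cdot-y)]e^{i\xi y}\,\Pi_X(dy)$ has $\|m\|_1\le\frac12$. For $G(u)=e^{i\xi u}g(u)$ we obtain
$$G-m*G=-v*(e^{i\xi\cdot}h)-v*(e^{i\xi\cdot}\lambda).$$
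The last term vanishes on $(0,\infty)$, and $G$ vanishes on $(-\infty,0)$. So $1\le\|G\|_\infty\le2\|h\|_\infty/b$, a contradiction.

*No positive jumps.* Here $p_\alpha(u)=e^{-u\Phi(\alpha)}$ and $\kappa(\alpha,\beta)=\Phi(\alpha)+\beta$, with $\Phi$ a Bernstein function. Take $\alpha=R-i\operatorname{Im}\Psi(\xi)$. Since $\operatorname{Re}\hat\kappa(\alpha,i\xi)\ge\hat\kappa(R,0)=R/\Phi(R)$, (2.3) gives
$$|\Phi(\alpha)-i\xi|\le2\Phi(R).$$
Hence $\operatorname{Re}\Phi(\alpha)\le2\Phi(R)$. Also $|\operatorname{Im}\alpha|\ge c\xi$, because $|\Phi(\alpha)|=O(|\alpha|)$.

Next, $\Phi^{-1}(\lambda)=(\lambda-\Phi(0))\hat\kappa(0,\lambda)$ with $\hat\kappa(0,\cdot)$ concave. So $\Phi(20R)\ge4\Phi(R)$ for large $R$.

Fix $0<\eta<\frac12$ with $2C\eta<\gamma$, and put $u=\eta R/\Phi(R)$ and $\delta=\eta/20$. Then
$$P(\tau_u\le\delta)\le e^{20R\delta-u\Phi(20R)}\le e^{-3\eta R}.$$
Split $p_\alpha(u)$ using a cutoff in $C_c^\infty(0,\infty)$, with values in $[0,1]$ and equal to $1$ on $[\delta,1]$. By (H),
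$$e^{-2\eta R}\le|p_\alpha(u)|\le e^{-3\eta R}+e^{-R}+cR\,\xi^{-\gamma}.$$
This is false for large $\xi$. ∎

**Example 5.1.** Let $\omega$ be a modulus of continuity. With independent unit Poisson processes $N^j$, put
$$X^{(n)}_t=\sum_{j\le n}\big(t-a_jN^j_{t/a_j}\big),\qquad X=\lim_n X^{(n)},$$
where $0<a_{j+1}\le a_j/2$. Then $X$ has unbounded variation and no positive jumps, so it creeps and $K=0$.

The law of $\overline X{}^{(n)}_1$ has an atom at each $x=n-ka_n\in(0,n)$. Indeed, let there be exactly $k$ jumps, all of size $a_n$ and all before time $x/n$. Let $b_n$ be the least mass of these atoms. Choose $\varepsilon_n\le a_n$ with $n\omega(2\varepsilon_n)<b_n/2$, and then $a_{n+1}\le\varepsilon_n^2/4$.

By Doob's inequality, $\sup_{s\le1}|X_s-X^{(n)}_s|<\varepsilon_n$ with probability at least $\frac12$, independently of $X^{(n)}$. So at each such $x>\varepsilon_n$,
$$p(1,x-\varepsilon_n)-p(1,x+\varepsilon_n)\ge b_n/2>n\omega(2\varepsilon_n).$$
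Thus $p(1,\cdot)$ is absolutely continuous, but has modulus $O(\omega)$ on no interval.

## 6 Appendix; Proof of Theorem 3.3(iii)

Here we identify measures with their Fourier transforms. Let $\mathcal W=\mathbb C\delta_0+L^1(\mathbb R)$, and let $\mathcal W_\pm$ be its elements supported on $\pm[0,\infty)$.

Suppose $Q\in\mathcal W$ has no zeros, has winding number $0$, and satisfies $Q(\infty)=1$. By the Wiener–Lévy theorem $\log Q\in L^1$, and it depends analytically on $Q$. Put $Q^\sharp=\exp(-[\log Q]_+)$. Then (2.5) says
$$p_\alpha=p_{\alpha'}*\big((\alpha+\Psi)/(\alpha'+\Psi)\big)^\sharp .$$
For Brownian motion this factor has a branch point in $\alpha$. We show that a small perturbation of the exponent moves all singularities as far left as we wish. We then build a process whose exponent has exactly this perturbed form wherever (HW) fails.

**Lemma 6.1.** *Let $N\ge2$ and $0<\eta<\frac12$. There is a function $\psi(x)=x^2+i\varepsilon x+\omega(x)$, with $\varepsilon>0$, $\omega\in C_c^\infty(\mathbb R)$ and $\varepsilon+\|\omega\|_{C^4}\le\eta$, such that*
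$$W_z=\big((z+\psi)/(1+\psi)\big)^\sharp,\qquad\operatorname{Re}z\ge1,$$
*continues analytically in $\mathcal W_+$ to $\operatorname{Re}z>-N$.*

**Proof of Lemma 6.1:** Take $\varepsilon=\eta/2$. The map $h_0(x)=-x^2-i\varepsilon x$ is univalent on the strip $|\operatorname{Im}x|<\varepsilon/2$. By Runge's theorem, polynomials $f$ approximate $h_0^{-1}$ locally uniformly on the image. A good approximant has an analytic inverse $h$ near $[-N-1,N+1]$, as close to $h_0$ as we wish. Using a cutoff, choose $\omega$ with $\|\omega\|_{C^4}<\varepsilon$ and $\psi=-h$ on $[-N,N]$.

Then $\operatorname{Im}\psi'>0$, so $\Gamma=-\psi(\mathbb R)$ is a graph over the imaginary axis. Its points with $\operatorname{Re}z>-N$ come from $|x|<N$. Near those points, $\operatorname{Im}f>0$ on the right of $\Gamma$ and $\operatorname{Im}f<0$ on the left. With $Q_z=(z+\psi)/(1+\psi)$, define $W_z$ on the right of $\Gamma$, near $\Gamma$, and on the left of $\Gamma$ respectively as
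$$Q_z^\sharp,\qquad\Big(Q_z\,\frac{x-i}{x-f(z)}\Big)^\sharp,\qquad\frac{x-f(z)}{x+i}\Big(Q_z\,\frac{x-i}{x+i}\Big)^\sharp .$$
In the middle expression, the zero of $Q_z$ cancels that of $x-f(z)$. So the symbol in brackets has no zeros and is analytic in $z$ with values in $1+H^1\subset\mathcal W$.

On the right of $\Gamma$, $Q_z$ has winding number $0$, and near $\Gamma$ we have $\log\frac{x-i}{x-f(z)}\in\mathcal W_-$. So the middle symbol has winding number $0$, and the first two definitions agree. On the left of $\Gamma$ and near it, $\log\frac{x+i}{x-f(z)}\in\mathcal W_+$. So the third symbol has winding number $0$, throughout the left side by connectedness, and the last two definitions agree. ∎

**Proof of Theorem 3.3(iii):**

*Step 1: a first Lévy density.* Fix an even probability density $\phi$ with $\tilde\phi\in C_c^\infty(-1,1)$, and let $v$ be its variance. Put $B=\phi*(1+y^2)^{-2}$. Then $B\asymp(1+y^2)^{-2}$. Its transform is supported in $[-1,1]$, is $C^2$, and has bounded derivatives of every order off $0$.

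The construction has stages $j\ge2$. At stage $j$ put $N=j^2$, take $\eta\le j^{-2}$ and $\psi$ as in Lemma 6.1, and take $M\ge N$. First choose $\eta$ small and $M$ large, depending only on $j$. Then choose frequencies $\xi_2<\xi_3<\cdots$ in turn, each large in terms of everything already chosen. Constants $c$ do not depend on $j$. With $\xi_1=1$, put
$$R=\log\xi_j,\qquad s_j=\xi_{j-1}^{-2},\qquad\ell=s_jR^{-1/2},\qquad a_j=2/(j^2+v),$$
$$A(y)=a_jM^3\phi(My+j),\qquad F(s)=\sum_m\tilde\phi(m/M)e^{-ims}.$$
By Poisson summation $F\ge0$. Define
$$n^0_j(y)=R\ell^{-1}\big[A(y/\ell)F(\xi_jy)+j^{-2}B(y/\ell)\big],\qquad\Psi^0_j(\xi)=\int(1-e^{i\xi y}+i\xi y)\,n_j^0(y)\,dy .$$
Then $\int y^2n^0_j\,dy\le cs_j^2$.

Write $\xi=m\xi_j+x/\ell$, where $m$ is the integer nearest to $\xi/\xi_j$. Once $\ell\xi_j>2M$, the compact support of $\tilde\phi$ gives
$$\Psi_j^0(\xi)=R\big[\Theta_m(x)+j^{-2}(\tilde B(0)-\tilde B(\ell\xi))\big]-im\xi_jd_j,$$
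where $d_j=R\ell a_jMj$ and
$$\Theta_m(x)=a_jM^2\big[1-ijx/M-\tilde\phi(m/M)\tilde\phi(x/M)e^{-ijx/M}\big].$$
We may assume $d_j\ge1$ and $\sum_{k\le j}d_k\le R$.

As $M\to\infty$, $\Theta_m(x)\to x^2+a_jvm^2/2$ in $C^4_{\rm loc}$. Since $|\tilde\phi(s)|\le1-c\min(s^2,1)$,
$$\operatorname{Re}\Theta_m(x)\ge cj^{-2}\min(M^2,m^2+x^2). \tag{6.1}$$

*Step 2: exact tuning.* Put $\Psi^0=\sum_j\Psi_j^0$ and $c_{j,m}=\Psi^0(m\xi_j)$. For $1\le m\le N$, the function
$$U_m(x)=R^{-1}\big[\Psi^0(m\xi_j+x/\ell)-c_{j,m}\big]$$
can be made as close as we wish to $x^2$ in $C^4[-2N,2N]$. There are three contributions.

- Stage $j$ contributes $\Theta_m(x)-\Theta_m(0)$.
- Earlier stages are affine at these frequencies. They contribute a fixed multiple of $x/(R\ell)$, and $R\ell=s_j\sqrt R$ is large.
- For a later stage $k$ with $\xi_k$ large, the first four derivatives of $\Psi^0_k$ on $[1,2N\xi_j]$ are at most $cN\xi_js_k^2$. These bounds sum to $O(N\xi_j^{-3})$, while rescaling costs only a factor $R/s_j^4$.

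Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and define $\nu_m$ by $\tilde\nu_m(x)=\chi(x/N)(U_m-\psi)(x)$. Since $|\nu_m(y)|\le cN\|\tilde\nu_m\|_{C^4}(1+y^2)^{-2}$, our choices ensure $2\sum_{m=1}^N|\nu_m|\le j^{-2}B$. Put
$$n_j(y)=n_j^0(y)+2R\ell^{-1}\operatorname{Re}\sum_{m=1}^N\nu_m(y/\ell)e^{-im\xi_jy}.$$
Then $n_j(y)\ge R\ell^{-1}A(y/\ell)F(\xi_jy)\ge0$.

Let $X$ be the centred pure jump process with Lévy density $\sum_jn_j$. It has finite variance. Its exponent satisfies, exactly,
$$\Psi(m\xi_j+x/\ell)=c_{j,m}+R\psi(x),\qquad|x|\le N,\ 1\le m\le N. \tag{6.2}$$
Call these frequency intervals the *windows* $I_{j,m}$. From Step 1,
$$0\le\operatorname{Re}c_{j,m}\le cm^2j^{-2}R,\qquad\operatorname{Im}c_{j,m}=-m\xi_j\sum_{k\le j}d_k+O(1). \tag{6.3}$$
In particular $\operatorname{Re}\Psi(\xi_j)/\log\xi_j\to0$.

Outside the windows, (6.1) gives $\operatorname{Re}\Psi(\xi)\ge cj^2R$ for $\xi_j/2\le\xi\le\xi_j^3$. It also gives $\operatorname{Re}\Psi(\xi)\ge c\min(j^2R,j^{-2}\xi^{2/3})$ for $\xi_{j-1}^3\le\xi\le\xi_j/2$. Therefore
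$$\operatorname{Re}\Psi(\xi)/\log\xi\to\infty\quad\text{as }\xi\to\infty\text{ outside the windows.} \tag{6.4}$$

*Step 3: $X$ creeps.* Since $\int|y|n_j\,dy\ge d_j\ge1$, $X$ has unbounded variation. By the test of Vigon (2002), such a pure jump process creeps iff
$$\int_0^1\frac{x\overline\Pi(x)}{I(x)}\,dx<\infty,\qquad I(x)=\int_0^x\!\int_y^1\Pi_X((-\infty,-z))\,dz\,dy .$$
Note that $I(x)\ge\frac12\int_{-1}^0|y|\min(|y|,x)\,\Pi_X(dy)$.

Put $b=j\ell/M$. Because $\ell\xi_j$ is large, the Riemann–Lebesgue lemma lets us replace $F$ by its mean $1$ in the next two estimates. First, $n_j$ gives mass at least $cs_j^2/b^2$ to $[-2b,-b/2]$. So $x/I(x)\le cs_j^{-2}(x+b)$. Second, the positive jumps of stage $j$ then contribute to Vigon's integral at most
$$cs_j^{-2}\int_0^\infty(y^2+by)\,n_j(y)\,dy\le ca_j\int_0^\infty(s^2+js)\phi(s+j)\,ds+cj^{-2}\le cj^{-2}.$$
This is summable.

*Step 4: (S) holds.* Fix $C$, and let $\alpha=a+i\theta\in\Omega_C$ with $\theta$ large and positive. Negative $\theta$ is handled by conjugation. We continue $p_\alpha$ analytically along horizontal lines, and show that $\|p_\alpha\|_\infty\le\theta^{o(1)}$.

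Call $I_{j,m}$ *resonant* if $|\theta+\operatorname{Im}c_{j,m}|\le2NR$. By (6.3) at most one window is resonant, and then $\log\theta\sim R$. On any other window, $|\theta+\operatorname{Im}\Psi|\ge NR$ by (6.2). This is at least $\frac12j^2\log\theta$ if $\theta\le\xi_j^2$. If $\theta>\xi_j^2$, then $|\theta+\operatorname{Im}\Psi|\ge\theta/2$ on the window. The latter bound also holds on the reflected windows $-I_{j,m}$.

Together with (6.4), this proves (5.1) with the resonant window omitted from the infimum. Also $X$ has transition densities, since $\Pi_X$ is infinite and absolutely continuous (Sato (1999), Theorem 27.7). So the estimates in the proof of Lemma 5.1 hold off the resonant window. As the variance is finite, we may take $\Psi_0=\Psi$ there.

If no window is resonant, then $\|r_\zeta\|_1=o(1)$ on the segment $[\alpha,1+i\theta]$. Now (2.5) with $\alpha'=1+i\theta$ gives the continuation and the bound.

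If $I_{j,m}$ is resonant, let $\Psi^*$ be the right side of (6.2), now for all real $x$. Put
$$\alpha'=R+i\theta,\qquad z=(\alpha+c_{j,m})/R,\qquad z'=(\alpha'+c_{j,m})/R .$$
For $\zeta\in[\alpha,\alpha']$, let $\Delta_\zeta$ equal $0$ on $I_{j,m}$ and $(\zeta+\Psi)^{-1}-(\zeta+\Psi^*)^{-1}$ elsewhere. It is continuous by (6.2).

Off the window, the first term has $H^1$ norm $o(1)$ by (5.2). The second has $H^1$ norm $O(R^{-1}\ell^{-1/2})=o(1)$, because $|\zeta+\Psi^*|\ge Rx^2/2$ there. So $\Delta_\zeta$ has norm $o(1)$ in $\mathcal W$.

The substitution $x=\ell(\xi-m\xi_j)$ is an isometry of $\mathcal W$ which commutes with $[\,\cdot\,]_+$. So for $\operatorname{Re}\alpha\ge R$, (2.5) becomes
$$p_\alpha=p_{\alpha'}*(W_z/W_{z'})*\exp^*\Big[\int_\alpha^{\alpha'}\Delta_\zeta\,d\zeta\Big]_+ .$$
By Lemma 6.1 the right side continues analytically along the whole segment. Its last factor has norm at most $\theta^{o(1)}$. For large $j$, the points $z$ and $z'$ lie in compact subsets of $\{\operatorname{Re}z>-N\}$ and $\{\operatorname{Re}z\ge1\}$ that depend only on $j$. So $\|W_z/W_{z'}\|$ is bounded in terms of $j$ alone, and hence by $R$, by the choice of $\xi_j$.

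Thus $\|p_\alpha\|_\infty=O(|\alpha|)$ on every $\Omega_C$. The contour shift leading to (5.4), now in the supremum norm, gives (S). ∎

## References

Ascione, G., Savov, M. and Toaldo, B. (2023). Regularity and asymptotics of densities of inverse subordinators. arXiv:2303.13890.

Behme, A., Oechsler, D. and Schilling, R. L. (2021). On $q$-scale functions of spectrally negative Lévy processes. arXiv:2109.09359.

Bertoin, J. (1996). *Lévy Processes*. Cambridge University Press.

Chan, T., Kyprianou, A. E. and Savov, M. (2011). Smoothness of scale functions for spectrally negative Lévy processes. *Probab. Theory Related Fields* 150.

Chaumont, L. (2013). On the law of the supremum of Lévy processes. *Ann. Probab.* 41, 1191–1217.

Chaumont, L. and Pellas, T. (2023). Creeping of Lévy processes through curves. *Electron. J. Probab.* 28, no. 53.

Doney, R. A. and Kyprianou, A. E. (2006). Overshoots and undershoots of Lévy processes. *Ann. Appl. Probab.* 16.

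Döring, L. and Savov, M. (2011). (Non)differentiability and asymptotics for potential densities of subordinators. arXiv:1106.5680.

Griffin, P. S. and Maller, R. A. (2011). The time at which a Lévy process creeps. arXiv:1106.5921.

Hartman, P. and Wintner, A. (1942). On the infinitesimal generators of integral convolutions. *Amer. J. Math.* 64.

Knopova, V. and Schilling, R. L. (2013). A note on the existence of transition probability densities of Lévy processes. *Forum Math.* 25.

Pazy, A. (1968). On the differentiability and compactness of semigroups of linear operators. *J. Math. Mech.* 17.

Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press.

Vigon, V. (2002). Votre Lévy rampe-t-il? *J. London Math. Soc.* 65.
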